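\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\hs}[1]{\Vert #1\Vert_{\rm HS}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Universality of the Winding Number Statistics in Parametric Chiral Unitary Random Matrix Ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gapped one-dimensional systems with chiral symmetry are classified by a winding number. Braun, Hahn, Waltner, Gat and Guhr calculated its statistics for a combination of two Ginibre matrices and conjectured that the unfolded two-point function of the winding number density is universal. We prove this on every unfolding scale for combinations of any fixed number of matrices with independent complex entries. The entries match the first two Gaussian moments and have bounded densities and finite moments, but are otherwise arbitrary. In the same generality, we prove that the winding number is asymptotically Gaussian. Its variance is proportional to $\sqrt N$, where $N$ is the matrix dimension, with a coefficient given by a Fubini--Study length. For Gaussian entries we also obtain the two-point function in closed form for every $N$.
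\end{abstract}

\section{Introduction}
\label{sec:intro}

A Bloch Hamiltonian in the chiral unitary class AIII \cite{AZ} is determined by its off-diagonal block $K(p)$, where $p$ runs over the Brillouin zone. In one dimension, its topological index is the number of times that $\det K(p)$ encircles the origin. If the unit cell is large and disordered, this winding number is random. One then expects, as for spectral correlations, that its statistics forgets the microscopic details.

Braun et al.\ \cite{BHWGG} examined this question for $K(p)=K_1\cos p+K_2\sin p$ with two complex Ginibre matrices. They calculated the correlations of the winding number density, found a family of unfolded two-point functions and conjectured it to be universal. They also observed numerically that the winding number distribution approaches a Gaussian. Hahn, Kieburg, Gat and Guhr \cite{HKGG1,HKGG2} extended the analysis to $K(p)=a(p)K_1+b(p)K_2$, including all correlation functions and the Gaussian limit of the moments. The symplectic class was treated in Ref.~\cite{Toschka}. All these works use two Gaussian matrices, for which $K_1^{-1}K_2$ has an explicit eigenvalue density. Beyond that setting, Yahiaoui and Kieburg \cite{YK} obtained the mean winding number for general Gaussian fields and for pairs of P\'olya ensembles. To our knowledge, the fluctuations have remained open for more than two matrices, even Gaussian ones, and for non-Gaussian independent entries.

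The closest result for non-Gaussian entries concerns a different field. For a matrix $X$ with i.i.d.\ entries, the winding number of $\det(X-z)$ along a contour counts the enclosed eigenvalues. Cipolloni, Erd\H{o}s and Kolupaiev \cite{CEK} recently proved that the variance of this count obeys a universal perimeter law. Their constant $1/(2\pi^{3/2})$ appears below as well. Their theorem does not concern the limiting distribution, and we do not use it. For scalar Gaussian entire functions, a variance governed by a signed length and asymptotic normality of the increment of the argument were found by Buckley and Sodin \cite{BS}.

Our aim is to remove both restrictions, on the number of matrices and on the law of the entries. We first calculate the two-point function of a general Gaussian field. We then show that other laws give the same function up to an error that is negligible on all unfolding scales. Finally, we prove a central limit theorem for the winding number.

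Section~\ref{sec:problem} defines the model. Section~\ref{sec:results} explains the strategy and states the results, which are proved in Sec.~\ref{sec:der}. Section~\ref{sec:concl} contains our conclusions.

\section{Posing the Problem}
\label{sec:problem}

We study the Hamiltonians
\begin{equation}
H(p)=\begin{bmatrix}0&K(p)\\K^\dag(p)&0\end{bmatrix},\qquad K(p)=\sum_{a=1}^d v^a(p)K_a ,
\end{equation}
where $p$ lies on the circle, $K_1,\dots,K_d$ are random complex $N\times N$ matrices and $d\ge2$ is fixed. The winding number and its density are
\begin{equation}
W=\frac1{2\pi i}\int_0^{2\pi}dp\,w(p),\qquad w(p)=\frac{d}{dp}\ln\det K(p).
\end{equation}
Angular brackets denote the ensemble average. We make two assumptions.

\medskip
\noindent\textbf{(A)} The entries of $K_1,\dots,K_d$ are independent. Each entry $x$ has a density on $\C$ bounded by $\varrho$ and satisfies
\begin{equation}
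\av{x}=\av{x^2}=0,\qquad\av{|x|^2}=1,\qquad\av{|x|^k}\le c_k\quad(k\in\mathbb N),
\end{equation}
with constants $\varrho,c_k$ independent of $N$. We call vectors and matrices with such entries \emph{admissible}. The entries need not be identically distributed.

\medskip
\noindent\textbf{(B)} The closed curve $v=(v^1,\dots,v^d)^T$ is independent of $N$, continuous and piecewise $C^1$, with $\|v\|=1$. Its Fubini--Study speed $\gamma=\|u\|$, where $u=v'-v\,(v^\dag v')$, is bounded away from zero.
\medskip

The model of Ref.~\cite{BHWGG} has $v=(\cos p,\sin p)^T$ and $\gamma=1$. A chain with hopping over several unit cells corresponds to $v^a\propto e^{iap}$. Pointwise statements below refer to values of $p$ at which $v$ is differentiable.

We split off the deterministic part of the density and define the connected two-point function,
\begin{equation}
y(p)=w(p)-Nv^\dag(p)v'(p),\qquad C_2(p_1,p_2)=\av{y(p_1)y(p_2)}-\av{y(p_1)}\av{y(p_2)} .
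\end{equation}
With $v_i=v(p_i)$ and $u_i=u(p_i)$, we put
\begin{equation}
\delta^2=1-|v_1^\dag v_2|^2,\qquad\lambda=N\delta^2,\qquad h_1=v_2^\dag u_1,\qquad h_2=v_1^\dag u_2 .
\end{equation}
Thus $\lambda$ is the squared distance of the two points in units of the correlation length. By (B), the circle is a finite union of arcs on each of which $\delta\ge c|p_1-p_2|$. Hence, uniformly in $p_1$,
\begin{equation}\label{regular}
\big|\{p_2:\ \delta\le r\}\big|\le Cr .
\end{equation}

\section{Concepts and Results}
\label{sec:results}

We describe the strategy and the exact Gaussian result in Sec.~\ref{sec:gauss}. The universality of the two-point function is the subject of Sec.~\ref{sec:univ}, and the winding number distribution that of Sec.~\ref{sec:dist}.

\subsection{Strategy and the Two-Point Function of Gaussian Fields}
\label{sec:gauss}

No joint eigenvalue density is available in our setting. Instead, we reveal the rows of $K(p)$ one at a time and follow the kernel of the rows revealed so far. As long as this kernel has a large dimension, its dependence on $p$ obeys a law of large numbers. The last $N^\kappa$ rows, with $\kappa$ small, carry the leading fluctuations of $W$. We replace them by Gaussian rows, for which we derive an exact formula.

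The decomposition of a determinant into rows goes back to Girko, and Nguyen and Vu \cite{NV} combined it with a Gaussian replacement of the last rows. The reduction to a small, nearly Gaussian block is an idea of Tao and Vu \cite{TV}. Those works concern a single matrix, whereas we have to control the kernels along a whole curve, together with their derivatives. Comparison of single columns and the passage to derivatives by finite differences also occur in Ref.~\cite{CEK}.

\begin{theorem}\label{thm:gauss}
Let the $K_a$ be independent complex Ginibre matrices. For all $N$ and $d$ we have $\av{y(p)}=0$ and, if $\delta>0$,
\begin{equation}\label{CG}
C_2(p_1,p_2)=C_2^{\rm G}(p_1,p_2):=h_1h_2\,\frac{1-(1-\delta^2)^N}{\delta^4}.
\end{equation}
\end{theorem}

The mean is known \cite{YK}, as is the case $d=2$ \cite{BHWGG,HKGG2}.

\subsection{Universality and Unfolding of the Two-Point Function}
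\label{sec:univ}

\begin{theorem}\label{thm:two}
Assume {\rm(A)} and {\rm(B)}. For every $\varepsilon>0$ there is $c>0$ such that, for large $N$ and uniformly in the parameters, $|\av{y(p)}|\le N^\varepsilon$ and
\begin{align}
|C_2-C_2^{\rm G}|&\le\frac{N^{1-c}}{1+\lambda}+N^\varepsilon&&\text{if }\lambda\ge N^{-c},\label{main1}\\
|C_2|&\le N^{1+\varepsilon}(1+\lambda^{-\varepsilon})&&\text{if }\lambda>0.\label{main2}
\end{align}
Consequently, for every $\alpha>0$, all $\psi_1\ne\psi_2$ and $p_i=p+\psi_i/(\gamma(p)N^\alpha)$,
\begin{equation}\label{unfold}
\lim_{N\to\infty}\frac{C_2(p_1,p_2)}{\gamma(p)^2N^{2\alpha}}=
\begin{cases}
-\dfrac1{(\psi_1-\psi_2)^2}&\alpha<1/2,\\[3mm]
-\dfrac{1-e^{-(\psi_1-\psi_2)^2}}{(\psi_1-\psi_2)^2}&\alpha=1/2,\\[2mm]
0&\alpha>1/2.
\end{cases}
\end{equation}
\end{theorem}

The right hand side of Eq.~\eqref{unfold} is the function $f_2^{(\alpha)}$ conjectured to be universal in Ref.~\cite{BHWGG}. The model enters only through the local speed $\gamma(p)$.

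\subsection{Winding Number Distribution}
\label{sec:dist}

The curve $v$ may pass several times through a point of the projective space. Let $\mathfrak n(p)$ be the number of passages through the point $v(p)$ in the same direction as at $p$, including that passage itself, minus the number in the opposite direction. We will see that this is well defined for almost all $p$. We put
\begin{equation}
\beta=\frac1{2\pi i}\int_0^{2\pi}dp\,v^\dag v',\qquad
\sigma^2=\frac1{2\pi^{3/2}}\int_0^{2\pi}dp\,\mathfrak n(p)\gamma(p).
\end{equation}

\begin{theorem}\label{thm:clt}
Assume {\rm(A)} and {\rm(B)}. Then $\av W=N\beta+O(N^\varepsilon)$ for every $\varepsilon>0$, and
\begin{equation}
\lim_{N\to\infty}\frac{\av{W^2}-\av W^2}{\sqrt N}=\sigma^2 .
\end{equation}
Moreover, $(W-N\beta)/N^{1/4}$ converges in distribution to a centered Gaussian of variance $\sigma^2$.
\end{theorem}

For a curve that is traversed once, $2\pi^{3/2}\sigma^2$ is its Fubini--Study length. In the model of Ref.~\cite{BHWGG} we have $\mathfrak n=2$, which gives the known value $\sigma^2=2/\sqrt\pi$, now for all admissible entries.

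\section{Derivations}
\label{sec:der}

After some preparations in Sec.~\ref{sec:prep}, we decompose the density into rows in Sec.~\ref{sec:rows} and study the kernels in Sec.~\ref{sec:kernels}. We compare a general row with a Gaussian one in Sec.~\ref{sec:replace}. Gaussian rows, and with them Theorem~\ref{thm:gauss}, are treated in Sec.~\ref{sec:exact}. Theorem~\ref{thm:two} is proved in Sec.~\ref{sec:prooftwo}, and Theorem~\ref{thm:clt} in Secs.~\ref{sec:var} and \ref{sec:proofclt}.

\subsection{Conventions and Elementary Estimates}
\label{sec:prep}

Let $n=dN$ and let $X=[K_1\cdots K_d]$ be the $N\times n$ matrix with rows $x_1,\dots,x_N$. For $v\in\C^d$ we write $K(v)=X(v\otimes1_N)$. The symbols $\|\cdot\|$, $\hs\cdot$ and $\|\cdot\|_{L^k}$ denote the operator or Euclidean norm, the Hilbert--Schmidt norm and the $L^k$ norm in the ensemble. An event is \emph{overwhelming} if the probability of its complement decays faster than any power of $N$. We write $a\prec b$ or $a=O_\prec(b)$ if $|a|\le N^\varepsilon b$ is overwhelming for every $\varepsilon>0$. All estimates are uniform in the admissible laws and in the indices that occur.

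For an admissible row $x$ and a fixed matrix $A$, we abbreviate $[A]=xAx^\dag$. We use the standard bounds \cite{BaiSil}
\begin{equation}\label{quad}
\|[A]-\tr A\|_{L^k}\le C_k\hs A,\qquad
\Big\|\sum_s\mu_s\Big\|_{L^k}^2\le C_k\sum_s\|\mu_s\|_{L^k}^2
\end{equation}
for $k\ge2$, where the $\mu_s$ are martingale differences.

If $U$ is an $n\times s$ isometry, the density of $xU$ is at most $(e\varrho)^s$. This is the complex version of a bound in Refs.~\cite{RV,LPP}, and we recall the argument. The density is the integral of the product of the entry densities over a translate of $\mathcal K=\{x:xU=0\}$. Let $a_j$ be the squared length of the projection of the $j$th basis vector onto $\mathcal K$, and let $P_j$ project onto the complex line that it spans. Then $\sum_ja_jP_j=1_{\mathcal K}$ and $\sum_ja_j=n-s$. Under this condition, the Brascamp--Lieb inequality \cite{Barthe} states that $\int_{\mathcal K}\prod_j(g_j\circ P_j)^{a_j}\le\prod_j(\int g_j)^{a_j}$ for $g_j\ge0$. It bounds the density by $\prod_j\varrho^{1-a_j}a_j^{-a_j}\le(e\varrho)^s$. In particular,
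\begin{equation}\label{small}
\Prob(\|xU\|^2\le ts)\le(Ct)^s,\qquad\av{\|xU\|^{-2k}}\le C_ks^{-k}\quad(s>k).
\end{equation}

The squared Hilbert--Schmidt norm of the pseudoinverse of a matrix with independent rows is the sum of the inverse squared distances of each row from the span of the others \cite{TVK}. We apply Eq.~\eqref{small} to each distance. For an admissible $k\times n$ matrix $R$ and an $n\times k$ isometry $U$, this gives
\begin{equation}\label{inverse}
\Prob\big(\hs{(RU)^{-1}}\ge1/t\big)\le Ck^2t^2 .
\end{equation}
The same holds if a fixed matrix is added to $RU$. Covering the circle by $O(1/t)$ points and letting $t\to0$, we see that almost surely $\det K(p)\ne0$ for all $p$. Thus $W$ is well defined.

\subsection{Decomposition into Rows}
\label{sec:rows}

For $1\le s\le N$, define the space at \emph{stage} $s$ by
\begin{equation}
E_s(v)=\{e\in v\otimes\C^N:\ x_1e=\dots=x_{N-s}e=0\}\subset\C^n .
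\end{equation}
It has dimension $s$. Let $\Pi=UU^\dag$ be its orthogonal projector, with $U$ an $n\times s$ isometry. We usually suppress the stage, and write $\av\cdot_s$ for the average conditioned on the first $N-s$ rows.

Let $v$ be a unit vector and $u\perp v$. For small $z\in\C$, the space $E_s(v+zu)$ has a unique basis matrix $V(z)$ with $U^\dag V(z)=1$, and $V$ is holomorphic. With $Z=V'(0)$, we have
\begin{equation}
U^\dag Z=0,\qquad\partial_z\Pi|_{z=0}=ZU^\dag .
\end{equation}
At stage $N$ we may take $U=v\otimes1_N$ and $Z=u\otimes1_N$.

The next row $x=x_{N-s+1}$ is independent of $U$ and $Z$. We put $\xi=xU$, $\eta=xZ$ and $q=\|\xi\|^2$. Let $J$ be an $s\times(s-1)$ isometry with $\xi J=0$. A superscript $+$ marks the stage $s-1$. Differentiating the constraint $xV(z)c(z)=0$ and removing the component in $E_{s-1}$, we find $U^+=UJ$ and $Z^+=(Z-U\xi^\dag\eta/q)J$. Hence, with $\Lambda=Z^\dag Z$,
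\begin{equation}\label{step}
\Pi^+=\Pi-\frac{\Pi x^\dag x\Pi}{q},\qquad\Lambda^+=J^\dag\Big(\Lambda+\frac{\eta^\dag\eta}{q}\Big)J .
\end{equation}

The base times height formula expresses $|\det K(v+zu)|^2$ as $\|v+zu\|^{2N}$ times the product of the numbers $q$ over all stages. We apply $\partial_z\ln$ at $z=0$, with $v=v(p)$ and $u=u(p)$, and obtain
\begin{equation}\label{decomp}
y=\sum_{s=1}^Ny_s,\qquad y_s=\frac{\eta\xi^\dag}{q},\qquad
\sum_{s'\le s}y_{s'}=\tr\,(RU)^{-1}RZ .
\end{equation}
Here $R$ consists of the last $s$ rows. The third identity follows in the same way, since the product of the last $s$ factors is $\det R\Pi R^\dag$. As $\operatorname{Re}y_s=\frac12\,d\ln q/dp$, the integral of $y_s$ over the circle is imaginary.

For two pairs $(v_i,u_i)$ we define, at a given stage, the overlaps
\begin{equation}
M=U_1^\dag U_2,\qquad B_1=U_2^\dag Z_1,\qquad B_2=U_1^\dag Z_2,\qquad D=1-MM^\dag ,
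\end{equation}
as well as $T=\tr\Pi_1\Pi_2=\hs M^2$ and $\Delta=\tr D=s-T$. Let $\partial_i$ be the derivative $\partial_{z_i}$ at $z_i=0$ along $v_i+z_iu_i$. Then
\begin{equation}
\partial_1T=\tr MB_1,\qquad\partial_2T=\tr B_2M^\dag,\qquad\partial_1\partial_2T=\tr B_2B_1 .
\end{equation}

\subsection{Geometry of the Kernels}
\label{sec:kernels}

The deterministic counterparts of $T$ and $\Delta$, and a convenient scale factor, are
\begin{equation}
T^0=\frac{s^2(1-\delta^2)}{s(1-\delta^2)+\lambda},\qquad\Delta^0=s-T^0,\qquad\theta=\min(1,s/\lambda).
\end{equation}
We note that $T^0\le s\theta$ and $\lambda\theta/2\le\Delta^0\le\lambda\theta$.

\begin{lemma}\label{lem:flow}
Fix $\kappa>0$. The following bounds hold simultaneously for all $s\ge N^\kappa$, all unit vectors $v,v_i$ and all bounded $u\perp v$, $u_i\perp v_i$:
\begin{equation}\label{flow1}
\max_j\Pi_{jj}\prec s/N,\qquad\hs Z^2\prec N,\qquad\|Z\|^2\prec N/s ,
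\end{equation}
and, if $\lambda\ge1/N$,
\begin{gather}
T-T^0\prec s^{-1/2}\lambda\theta^2,\qquad\|D\|\prec\lambda\theta/s,\qquad\hs{B_i}^2\prec N\lambda\theta^2/s\le N\theta,\label{flow2}\\
\partial_i(T-T^0)\prec s^{-1/6}\sqrt{N\lambda\theta^3},\qquad\partial_1\partial_2(T-T^0)\prec s^{-1/6}N\theta .\label{flow3}
\end{gather}
In particular, $T\prec s\theta$ and $\Delta=\Delta^0(1+O_\prec(s^{-1/2}))$.
\end{lemma}

\begin{proof}
We first fix the vectors. By Eq.~\eqref{quad}, $q=s(1+O_\prec(s^{-1/2}))$. We repeatedly meet factors of the form
\begin{equation}\label{factor}
1+c_s+\mu_s+O_\prec(s^{-3/2}),\qquad|c_s|\le C/s,\qquad\|\mu_s\|_{L^k}\le C_k/s,
\end{equation}
with martingale differences $\mu_s$. By Eq.~\eqref{quad}, their product over a range of stages above $s$ equals $\exp(\sum c_{s'}+O_\prec(s^{-1/2}))$.

\emph{Diagonal elements.} We have $\Pi_{jj}^+=\Pi_{jj}-|(x\Pi)_j|^2/q$. The quadratic form $|(x\Pi)_j|^2$ has trace and Hilbert--Schmidt norm $\Pi_{jj}$. Thus $\Pi_{jj}$ is multiplied by a factor \eqref{factor} with $c_s=-1/s$, which gives the first bound in Eq.~\eqref{flow1}.

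\emph{Norms of $Z$.} Put $\ell=\sqrt{N/s}$ and $t_k=\tr\Lambda^k$. We show $t_k\prec s\ell^{2k}$ by induction on $k$. The case $k=1$ and arbitrarily large $k$ then yield the other two bounds in Eq.~\eqref{flow1}. With $\hat\xi=\xi/\sqrt q$ and $\hat\eta=\eta/\sqrt q$, Eq.~\eqref{step} gives
\[
t_k^+=\tr\big((\Lambda+\hat\eta^\dag\hat\eta)(1-\hat\xi^\dag\hat\xi)\big)^k .
\]
We expand in the rank-one matrices. The terms with one insertion sum to
\[
k\,[Z\Lambda^{k-1}Z^\dag-U\Lambda^kU^\dag]/q .
\]
The matrix in brackets has trace zero and Hilbert--Schmidt norm at most $2t_k$, so this is $t_k(\mu_s+O_\prec(s^{-3/2}))$. For $k=1$, the only remaining term is $-|\hat\eta\hat\xi^\dag|^2\le0$, and $t_1\prec N$ follows.

For $k\ge2$, each remaining term is a product of at least two scalars of the types
\[
\hat\xi\Lambda^i\hat\xi^\dag\prec t_i/s\ \ (i\ge1),\qquad
\hat\eta\Lambda^i\hat\eta^\dag\prec t_{i+1}/s,\qquad
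\hat\xi\Lambda^i\hat\eta^\dag,\ \hat\eta\Lambda^i\hat\xi^\dag\prec\sqrt{t_it_{i+1}}/s .
\]
We assign them the positive degrees $i$, $i+1$ and $i+1/2$, which add up to $k$ in each term. Only a scalar of degree $k-1/2$ involves $t_k$, and it occurs at most once. By induction, these terms are $O_\prec(\ell^{2k}+\ell^k\sqrt{t_k/s})$. For any $\varepsilon>0$ we therefore have
\[
t_k^+\le t_k\big(1+\mu_s+O_\prec(s^{-3/2}+N^{-\varepsilon}/s)\big)+O_\prec(N^\varepsilon\ell^{2k}).
\]
The products of these multipliers are $1+o(1)$, and $\sum_{s'\ge s}(N/s')^k\le Cs\ell^{2k}$. This closes the induction.

\emph{Overlap.} Let $\Pi'$ be $\Pi_2$ or $1-\Pi_2$, so that $a=\tr\Pi_1\Pi'$ is $T$ or $\Delta$. Equation~\eqref{step} and $x\Pi_1^+=0$ give
\[
a^+=a-\frac{[\Pi_1\Pi'\Pi_1]}{q_1}\mp\frac{[\Pi'\Pi_1\Pi']}{q_2}\pm\frac{|[\Pi_1\Pi']|^2}{q_1q_2},
\]
with the upper signs for $T$. All three matrices have trace $a\le s$. Their Hilbert--Schmidt norms are at most $a$, $a$ and $\sqrt a$. Hence $T$ and $\Delta$ are multiplied by factors \eqref{factor} with $c_s=-2/s+T/s^2$ and $c_s=-\Delta/s^2$, respectively. The difference of these two numbers is exactly $-1/s$. For $0<\delta<1$ we conclude that
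\[
\frac T\Delta=\frac sN\,\frac{1-\delta^2}{\delta^2}\big(1+O_\prec(s^{-1/2})\big).
\]
Together with $T+\Delta=s$, this gives $T-T^0\prec s^{-1/2}T^0\Delta^0/s$, which implies the first bound in Eq.~\eqref{flow2}. For $\delta=1$ both $T$ and $T^0$ vanish.

\emph{Uniformity.} By Eq.~\eqref{small} and the distance formula used for Eq.~\eqref{inverse}, it is overwhelming that the first $N-s$ rows of $K(v)$ have least singular value at least $1/N$. So is $\|X\|\le N^2$. On these events, $\Pi$ and its first two derivatives are bounded by a power of $N$ in a polynomially small neighborhood of $v$. A union bound over a net of polynomial size makes the estimates obtained so far simultaneous in all vectors, the last one for $\lambda\ge N^{-2}$.

\emph{Derivatives.} Integrating $\|Z\|\prec\ell$ along a geodesic yields $\|\Pi_1-\Pi_2\|\prec\ell\delta$. This implies the bound on $\|D\|$. Since $B_1=U_2^\dag(1-\Pi_1)Z_1$, it also implies $\hs{B_1}^2\prec N\lambda/s$, and likewise for $B_2$.

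Furthermore, on the discs $|z_i|\le N^{-\varepsilon}/\ell$ the projectors move by at most $1/2$. There the $V_i(z_i)$ are holomorphic with $1\le V_i^\dag V_i\le2$, and $\hs{V_1^\dag V_2}^2\le4T\prec s\theta$. By Cauchy's estimate on discs of half the radius, the $k$th derivatives of $V_i$ are $O_\prec(\ell^k)$ in operator norm, and those of $V_1^\dag V_2$ are $O_\prec(\ell^k\sqrt{s\theta})$ in Hilbert--Schmidt norm. The case $k=1$ gives $\hs{B_i}^2\prec N\theta$ and completes Eq.~\eqref{flow2}. From
\[
T=\tr\,(V_1^\dag V_1)^{-1}V_1^\dag V_2(V_2^\dag V_2)^{-1}V_2^\dag V_1
\]
we also see that all third real derivatives of $T$ are $O_\prec(\ell^3s\theta)$. The same holds for $T^0$, because its denominator is at least $\max(s,\lambda)$ and $|\nabla\delta^2|\le C\delta$.

Put $r=\sqrt{\lambda\theta/N}=\min(\delta,1/\ell)$, so that $\ell^3s\theta\le\lambda\theta^2/r^3$. On the ball of radius $rs^{-1/6}$, both $T-T^0$ and its Taylor remainder of third order are $O_\prec(s^{-1/2}\lambda\theta^2)$. So is, therefore, its Taylor polynomial of degree two. The derivatives of order $k\le2$ at the origin are thus $O_\prec(s^{-1/6}\lambda\theta^2/r^k)$, which is Eq.~\eqref{flow3}.
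\end{proof}

We also need moment bounds. Equation~\eqref{step} gives $\hs{Z^+}^2\le\hs Z^2+\|\eta\|^2/q$. By Eq.~\eqref{small} and H\"older's inequality,
\begin{equation}\label{Zmoment}
\big\|\hs{Z^+}^2\big\|_{L^k}\le(1+C_k/s)\,\big\|\hs Z^2\big\|_{L^k}\qquad(s>k).
\end{equation}
For $s\ge N^\kappa$, all moments of $\hs Z$ and $y_s$ are therefore polynomially bounded. Bounds of the type $\prec$ for these quantities then hold in every $L^k$. Since $y_s=[ZU^\dag]/s+O_\prec(\sqrt Ns^{-3/2})$ and the first term is a martingale difference, we obtain
\begin{equation}\label{tail}
\sum_{s'>s}y_{s'}\prec\sqrt{N/s}\qquad(s\ge N^\kappa).
\end{equation}

At stage $1$, the matrices $U$ and $Z$ are vectors and $M$ is a number.

\begin{lemma}\label{lem:one}
At stage $1$, put $\omega=1-|M|^2$. Then $\omega\ge\delta^2$, and
\[
\max_j\Pi_{jj}\prec1/N,\qquad\big\|\,\|Z\|\,\big\|_{L^3}+\|y-y_1\|_{L^3}\prec\sqrt N .
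\]
If $\lambda\ge N^\varepsilon$ for some $\varepsilon>0$, then $\omega\ge1/2$ is overwhelming. If $\lambda,t\ge1/N$, then $\Prob(\omega\le t\min(1,\lambda))\prec t$.
\end{lemma}

\begin{proof}
The first claim holds because $U_i\in v_i\otimes\C^N$. For the others we apply Lemma~\ref{lem:flow} at the stage $k=\lceil N^\kappa\rceil$ with arbitrarily small $\kappa$. The projectors decrease from stage to stage, and so do $\Pi_{jj}$ and $T$. This proves the bound on $\Pi_{jj}$ and, since $|M|^2\prec k^2/\lambda$, the claim $\omega\ge1/2$. Equation~\eqref{Zmoment} in $L^{3/2}$ loses only a power of $k$ between the stages $k$ and $1$. The $L^3$ bounds follow from this, from Eq.~\eqref{tail} and from $|y_s|\le\|\eta\|/\sqrt q$ for $2\le s\le k$.

For the last claim, consider the quadratic form $1-\Pi_2$ on $E_k(v_1)$ at stage $k$. Its trace is $\Delta$, so it is overwhelming that its largest eigenvalue exceeds $c\min(1,\lambda)/k$. Let $e$ be the corresponding unit eigenvector. Write the unit vector spanning $E_1(v_1)$ as $ae+e'$ with $e'\perp e$. Since $E_1(v_2)\subset E_k(v_2)$, we have $\omega\ge c\min(1,\lambda)|a|^2/k$.

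The next $k-1$ rows form a matrix $R$ with $aRe=-Re'$. If $|a|\le1/2$, then $2|a|\,\|Re\|$ is at least the smallest singular value of $R$ restricted to $E_k(v_1)\cap e^\perp$. Since $\|Re\|\le k$ is overwhelming, Eq.~\eqref{inverse} bounds the probability in question by $Ck^5t$.
\end{proof}

\subsection{Replacement of a Single Row}
\label{sec:replace}

In this section $U_i$ and $Z_i$ are deterministic, $x\in\C^n$ is admissible and $g$ is a standard complex Gaussian row. A \emph{hybrid} is a vector whose $j$th coordinate is $x_j$ or $g_j$, with at most two coordinates multiplied by numbers in $[0,1]$. The next lemma is Lindeberg's method, iterated once to remove the third moments.

\begin{lemma}\label{lem:smooth}
Let $f(x)$ be a product of one or two factors $xZ_i\,\phi_i(xU_i)$ with odd, column valued functions $\phi_i$. Suppose that $\|\nabla^k\phi_i(\tilde xU_i)\|_{L^8}\le Cb^{k+1}$ for $0\le k\le6$ and all hybrids $\tilde x$. Suppose also that the rows of the $U_i$ have norm at most $L/(b\sqrt n)$, with $L\ge1$. Then
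\[
|\av{f(x)}-\av{f(g)}|\le CL^6n^{-1}\prod_ib\hs{Z_i}.
\]
\end{lemma}

\begin{proof}
Normalize $\hs{Z_i}=1$ and divide out the factors $b$. Let $\zeta_j$ be the sum of the norms of the $j$th rows of the $Z_i$, so that $\sum_j\zeta_j^2\le4$. Put $\nu=L/\sqrt n$. In the $L^2$ norm, a derivative $\nabla_j$ in the $j$th coordinate costs a factor $\nu$ or $\zeta_j$. The second alternative occurs at most twice.

We replace the coordinates one by one and expand around $x_j=0$. The terms up to second order cancel. The remainders of fourth order add up to at most $C\sum_j(\nu^4+\nu^2\zeta_j^2)\le CL^4/n$. The terms of third order are bounded multiples of $\av{\nabla_j^3f}$, evaluated on a hybrid with vanishing $j$th coordinate. As $f$ is even, this average is zero if all other coordinates are Gaussian. We replace these coordinates one by one as well, now with remainders of third order. The total is at most $C(\sum_j(\nu^3+\nu\zeta_j^2))^2\le CL^6/n$.
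\end{proof}

For the last row we have to deal with a pole.

\begin{lemma}\label{lem:pole}
Let $U_1,U_2$ be unit vectors, $\omega=1-|U_1^\dag U_2|^2$ and $f_i=xZ_i/xU_i$, with $\|Z_i\|=1$.

{\rm(i)} We have $\|f_i\|_{L^{3/2}}\le C$. For each $\varepsilon>0$ there is $a>1$ with $\|f_1f_2\|_{L^a}\le C_\varepsilon\omega^{-\varepsilon}$.

{\rm(ii)} Let $n^\varepsilon\le L\le n^{1/10}$, and let all entries of the $U_i$ have modulus at most $L/\sqrt n$. Replacing $x$ by $g$ changes $\av{f_i}$ by at most $C_\varepsilon L^{30}/n$. The same holds for $\av{f_1f_2}$ if $\omega\ge1/L$.
\end{lemma}

\begin{proof}
Each $\xi_i=xU_i$ has a bounded density, and the joint density is at most $C/\omega$. Hence $\av{|\xi_1\xi_2|^{-a}}$ is at most $C_a$ for $a<1$ and at most $C_a/\omega$ for $a<2$. Interpolation and H\"older's inequality give (i).

We prove (ii) for the product; the case of one factor is the same with a single Fourier variable. Let $\chi$ be smooth and radial, equal to $1$ for $|k|\le1$ and to $0$ for $|k|\ge2$. We cut off the Fourier representation of $1/\xi$,
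\[
\phi_\Omega(\xi)=\frac1{2\pi i}\int_\C\frac{d^2k}{k}\,\chi(k/\Omega)\,e^{i\operatorname{Re}k^*\xi}.
\]
This function is odd and satisfies $|\nabla^j\phi_\Omega|\le C\Omega^{j+1}$. It is the convolution of $1/\xi$ with a radial Schwartz function of unit integral. Therefore $|\phi_\Omega|\le C/|\xi|$ and $|\phi_\Omega-1/\xi|\le C\Omega^{-1/4}|\xi|^{-5/4}$. By the bounds just proved, replacing $1/\xi$ by $\phi_\Omega$ with $\Omega=n^{20}$ changes $\av{f_1f_2}$ by $O(Ln^{-5})$. For $\Omega=L^3$, Lemma~\ref{lem:smooth} with $b=L^3$, and with $L^4$ in place of $L$, gives the asserted error.

It remains to show that the frequencies $k=(k_1,k_2)$ with $L^3\le|k|\le4n^{20}$ are negligible for both laws. The characteristic function of each entry has modulus at most $\exp(-c\min(1,|t|^2))$. Indeed, the entry lies in a fixed disc with probability at least $3/4$. The part of that disc on which $\operatorname{Re}t^*x_j$ is within $c\min(1,|t|)$ of a given phase has small area, and hence small probability.

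In our case the arguments are $t_j=k_1U_{1j}^*+k_2U_{2j}^*$. They satisfy $\sum_j|t_j|^2\ge|k|^2/(2L)$ and $|t_j|^2\le2L^2|k|^2/n$. Thus at least $n/(8L^3)$ of them have $|t_j|^2\ge|k|^2/(4Ln)$. Each term of $(xZ_1)(xZ_2)$ involves at most two coordinates, so
\[
\Big|\av{(xZ_1)(xZ_2)\,e^{i\operatorname{Re}(k_1^*\xi_1+k_2^*\xi_2)}}\Big|\le Cn\exp\big(-cL^{-4}\min(n,|k|^2)\big)\le Cne^{-cL^2}.
\]
The integral of this against $|k_1k_2|^{-1}$ over the stated range is smaller than any power of $n$.
\end{proof}

Lemmas~\ref{lem:one} and \ref{lem:pole}(i) imply that for every $\varepsilon>0$ there is $a>1$ with
\begin{equation}\label{crude}
\|y(p_1)y(p_2)\|_{L^a}\le N^{1+\varepsilon}(1+\lambda^{-\varepsilon})
\end{equation}
for large $N$. By Eq.~\eqref{tail}, the same holds if $y$ is replaced by $\sum_{s'\le s}y_{s'}$ with $s\ge N^\kappa$. This allows us to ignore the complements of overwhelming events in the averages below.

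\subsection{Calculation for Gaussian Rows}
\label{sec:exact}

\begin{lemma}\label{lem:exact}
Let $R$ be a standard complex Gaussian $s\times n$ matrix. Let $U_i$ be $n\times s$ isometries with $\|M\|<1$, let $U_i^\dag Z_i=0$, and put $Y_i=\tr\,(RU_i)^{-1}RZ_i$. Then $\av{Y_i}=0$ and
\begin{equation}\label{exact}
\av{Y_1Y_2}=\int_0^\infty da\int_0^1\frac{db}{(a+b)^2}\,\partial_1\partial_2Q,\qquad Q=\frac{\det(1-b(1-\mathsf T))}{\det(1+a(1-\mathsf T))},
\end{equation}
where $\mathsf T=(M+z_2B_2)(M^\dag+z_1B_1)$.
\end{lemma}

\begin{proof}
The mean vanishes because $RZ_i$ and $RU_i$ are independent. We next calculate the covariance of the variables $\ln|\det RU_i|^2$, using standard facts about Schur functions $S_\nu$ \cite{Mac,FK}. For a partition $\nu$ with at most $s$ rows, let $H_\nu$ be the product of its hook lengths and $(a)_\nu=\prod_{(i,j)\in\nu}(a+j-i)$. Then $e^{\tr A}=\sum_\nu S_\nu(A)/H_\nu$ and $S_\nu(1_s)=(s)_\nu/H_\nu$. For an $s\times s$ Ginibre matrix $\Gamma$,
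\[
\av{|\det\Gamma|^{2a}S_\nu(A\Gamma^\dag\Gamma)}=\av{|\det\Gamma|^{2a}}(s+a)_\nu S_\nu(A).
\]

By unitary invariance we may take $M$ diagonal and nonnegative. Rescaling both matrices $RU_i$ by $D^{-1/2}$ turns their joint law into that of two independent Ginibre matrices, weighted with $\det D^s\exp(2\operatorname{Re}\tr\Gamma_1M\Gamma_2^\dag)$. We expand the exponential and use the orthogonality of the characters $S_\nu$. The result is
\begin{align*}
\frac{\av{|\det RU_1|^{2a}|\det RU_2|^{2b}}}{\av{|\det\Gamma|^{2a}}\av{|\det\Gamma|^{2b}}}
&=\det D^{s+a+b}\sum_\nu\frac{(s+a)_\nu(s+b)_\nu}{(s)_\nu H_\nu}S_\nu(MM^\dag)\\
&=\sum_\nu\frac{(-a)_\nu(-b)_\nu}{(s)_\nu H_\nu}S_\nu(MM^\dag).
\end{align*}
The second equality is Euler's transformation for the hypergeometric function of matrix argument \cite[Ch.~XV]{FK}. Only the hooks $(i|j)=(i+1,1^j)$ contribute to the coefficient of $ab$. The covariance is thus $\mathcal F(MM^\dag)$, where
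\begin{equation}\label{hooks}
\mathcal F(\mathsf T)=\sum_{i\ge0}\sum_{j=0}^{s-1}\frac{i!\,j!\,(s-j-1)!}{(i+j+1)\,(s+i)!}\,S_{(i|j)}(\mathsf T).
\end{equation}
The coefficient in this sum equals
\[
\int_0^1dt\int_0^\infty dt'\,\frac{t^it'^j}{t+t'}\Big(\frac{1-t}{1+t'}\Big)^s .
\]
To see this, write the integrand as $t^it'^js\int_t^1(r-t)^{s-1}(r+t')^{-s-1}dr$ and rescale $t,t'$ by $r$, which leaves two Beta integrals. The generating function of the hooks is
\[
1+(t+t')\sum_{i,j}t^it'^jS_{(i|j)}(\mathsf T)=\frac{\det(1+t'\mathsf T)}{\det(1-t\mathsf T)} .
\]
With $t=a/(1+a)$ and $t'=b/(1-b)$, we arrive at
\[
\mathcal F(\mathsf T)=\int_0^\infty da\int_0^1\frac{db}{(a+b)^2}\Big(Q-\frac{(1-b)^s}{(1+a)^s}\Big).
\]

Finally, we apply this to the spaces spanned by $U_i+z_iZ_i$ and differentiate. The Gram matrices $1+|z_i|^2Z_i^\dag Z_i$ do not contribute at $z_i=0$. The derivatives may be taken inside the average, since the joint Gaussian density is nondegenerate. This gives $\av{Y_1Y_2}=\partial_1\partial_2\mathcal F(\mathsf T)$.
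\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
At stage $N$ we have $M=(v_1^\dag v_2)1_N$ and $B_i=h_i1_N$. Equation~\eqref{hooks} becomes $\mathcal F(t1_N)=\sum_{k\ge1}\min(k,N)t^k/k^2$. Hence
\[
C_2=h_1h_2\,\frac d{dt}\,t\,\frac d{dt}\mathcal F(t1_N)=h_1h_2\sum_{k\ge1}\min(k,N)t^{k-1}=h_1h_2\frac{1-t^N}{(1-t)^2}
\]
at $t=1-\delta^2$.
\end{proof}

From now on we fix $0<\kappa\le10^{-4}$ and put
\begin{equation}
m=\lceil N^\kappa\rceil,\qquad\tau=m^{-4}.
\end{equation}
Let $\mathcal G(t)$ be the integral \eqref{exact}, evaluated on the overlaps $tM,tB_1,tB_2$ of stage $m$. We also define
\[
I_j(\Delta)=\int_0^\infty da\int_0^1db\,\frac{e^{-(a+b)\Delta}}{(a+b)^j},\qquad
\mathcal G^0=\partial_1T^0\,\partial_2T^0\,I_0(\Delta^0)+\partial_1\partial_2T^0\,I_1(\Delta^0),
\]
with $T^0$ and $\Delta^0$ taken at stage $m$.

\begin{lemma}\label{lem:eval}
If $\lambda\ge1/m$ and $1-2\tau\le t^2\le1$, then $\mathcal G(t)=\mathcal G^0+O_\prec\big(m^{-1/6}N/(1+\lambda)\big)$.
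\end{lemma}

\begin{proof}
The factor $t$ changes $\Delta$ and the derivatives of $T$ by a relative amount $O(m^{-2})$, and it preserves $\|D\|\prec\Delta/m$. We may thus suppress it. Put $G_a=(1+aD)^{-1}$, $\mathsf T_1=MB_1$ and $\mathsf T_2=B_2M^\dag$. Differentiation gives
\begin{align*}
\frac{\partial_1\partial_2Q}{(a+b)^2Q}={}&\tr(G_aG_{-b}\mathsf T_1)\tr(G_aG_{-b}\mathsf T_2)+\frac{\tr G_aG_{-b}B_2B_1}{a+b}\\
&+\frac{a^2\tr G_a\mathsf T_1G_a\mathsf T_2-b^2\tr G_{-b}\mathsf T_1G_{-b}\mathsf T_2}{(a+b)^2}.
\end{align*}
By Lemma~\ref{lem:flow}, the trace norms of $\mathsf T_i$ and $B_2B_1$ are $O_\prec(\sqrt{N\lambda\theta^3})$ and $O_\prec(N\theta)$. Elementary integration shows that
\[
I_0=\frac{1-e^{-\Delta}}{\Delta^2},\qquad I_j+|\Delta I_j'|\prec\frac{\Delta^{j-1}}{1+\Delta}\quad(j=0,1).
\]
As $\Delta$ is comparable to $\lambda\theta$, both $N\lambda\theta^3I_0$ and $N\theta I_1$ are $O_\prec(N/(1+\lambda))$.

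In the region $(a+b)\Delta\le m^{1/4}$, we have $\|G_a-1\|+\|G_{-b}-1\|\prec m^{-3/4}$ and $Q=e^{-(a+b)\Delta}(1+O_\prec(m^{-1/2}))$. The third term above contributes at most
\[
C\hs{B_1}\hs{B_2}I_0\prec m^{-1}N/(1+\lambda).
\]
The first two terms give $\partial_1T\partial_2T\,I_0(\Delta)+\partial_1\partial_2T\,I_1(\Delta)$ within the allowed error. Equations~\eqref{flow2} and \eqref{flow3} turn this into $\mathcal G^0$.

In the complementary region, we differentiate the numerator of $Q$ directly, which removes at most two of its factors in the eigenbasis of $D$. Using $\|D\|\le\Delta/\sqrt m$ and the concavity of the logarithm, we find
\[
|\partial_1\partial_2Q|\le N^C(1+a)^2e^{-b\Delta/2}\big(1+a\Delta/\sqrt m\big)^{-\sqrt m}.
\]
The contribution of this region is therefore smaller than any power of $N$.
\end{proof}

\subsection{Universality of the Two-Point Function}
\label{sec:prooftwo}

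We split $y=A+Y$, where $A=\sum_{s>m}y_s$ and $Y=\sum_{s\le m}y_s$.

\emph{The first $N-m$ rows.} For $s>m$ we apply Lemma~\ref{lem:smooth} with $\phi(\xi)=\xi^\dag/\|\xi\|^2$ and $b=s^{-1/2}$. Its hypothesis on $\phi$ follows from Eq.~\eqref{small}. Indeed, $\|\tilde xU\|$ is at least the norm of the projection onto the subspace of $E_s$ on which the two modified coordinates vanish, and this subspace has dimension at least $s-2$. By Eq.~\eqref{flow1}, we may take $L\prec1$.

For a Gaussian row, $y_s$ has mean zero. Two Gaussian integrations by parts, in $\eta_1$ and $\eta_2$, give the average of $y_s(p_1)y_s(p_2)$ as
\[
\av{\frac{\tr P_2B_1P_1B_2}{q_1q_2}}_s=\frac{\tr B_1B_2}{s^2}+O\big(s^{-5/2}\hs{B_1}\hs{B_2}\big),\qquad P_i=1-\frac{\xi_i^\dag\xi_i}{q_i}.
\]
For an admissible row we therefore have
\begin{equation}
\av{y_s}_s\prec(Ns)^{-1/2},\qquad
\av{y_s(p_1)y_s(p_2)}_s=\frac{\partial_1\partial_2T}{s^2}+O_\prec\Big(\frac{N\theta}{s^{5/2}}+\frac1s\Big).
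\end{equation}
By Eq.~\eqref{tail}, the products of $y_s$ with the sum over all earlier stages have the average $O_\prec((Ns)^{-1/2}\sqrt{N/s})=O_\prec(1/s)$. We sum over $s$ and use $\sum_{s>m}\theta/s^2\prec1/(m+\lambda)$. This yields $\av A\prec1$ and
\begin{align}
\av{A(p_1)A(p_2)}&\prec\frac N{m+\lambda}+1,\label{AA1}\\
\av{A(p_1)A(p_2)}&=\sum_{s>m}\frac{\partial_1\partial_2T^0}{s^2}+O_\prec\Big(\frac{m^{-1/6}N}{1+\lambda}+1\Big)\qquad(\lambda\ge1/N).\label{AA2}
\end{align}

\emph{The last $m$ rows.} We replace these rows by Gaussian ones, one at a time. All intermediate matrices are admissible. Since $y$ is invariant under permutations of the rows, the row to be replaced may be regarded as the last one. Then only $y_1$ depends on it, and Lemmas~\ref{lem:one} and \ref{lem:pole} apply.

One replacement changes $\av{y_1}_1$ by $O_\prec(\|Z\|/N)$. It thus changes $\av y$ by $O_\prec(N^{-1/2})$, and the cross terms of $y_1$ with $y-y_1$ by $O_\prec(1)$. For $\av{y_1(p_1)y_1(p_2)}$ we distinguish two cases.

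If $\lambda\ge m$, then $\omega\ge1/2$ is overwhelming. We take $L=N^\varepsilon$ and find the change $O_\prec(1)$.

If $1/m\le\lambda\le m$, we take $L=N^{1/100}$. The event $\omega\ge1/L$ contributes $O_\prec(L^{30})$. Its complement has probability $O_\prec(m/L)=O_\prec(N^{-1/200})$. By Lemma~\ref{lem:pole}(i) and H\"older's inequality, it contributes $O_\prec(N^{1-1/600})$.

For $\lambda\ge1/m$, the $m$ replacements together change $\av{y(p_1)y(p_2)}$ by
\begin{equation}\label{swap}
O_\prec\Big(\frac{m^{-1/6}N}{1+\lambda}+m\Big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
After the replacement, $\av Y_m=0$ and $\av{Y(p_1)Y(p_2)}_m=\mathcal G(1)$. Hence $\av y\prec1$ in the original ensemble. Equation~\eqref{AA2} and Lemma~\ref{lem:eval} show that
\[
C_2=\sum_{s>m}\frac{\partial_1\partial_2T^0}{s^2}+\mathcal G^0
\]
up to the error \eqref{swap}. The right hand side does not depend on the law of the entries, so the same formula holds for $C_2^{\rm G}$. Choosing $\kappa<\varepsilon/2$ and $c=\kappa/7$ gives Eq.~\eqref{main1}. Equation~\eqref{main2} follows from Eq.~\eqref{crude}.

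As $p_1,p_2\to p$, we have $\delta^2\sim-h_1h_2/\gamma^2\sim\gamma^2(p_1-p_2)^2$. For $\alpha\le1/2$, Eq.~\eqref{unfold} thus follows from Eqs.~\eqref{CG} and \eqref{main1} with $\varepsilon<2\alpha$. For $\alpha>1/2$ it follows from Eq.~\eqref{main2} with $\varepsilon$ small.
\end{proof}

\subsection{Calculation of the Variance}
\label{sec:var}

The statement on $\av W$ in Theorem~\ref{thm:clt} follows from $\av y\prec1$. The variance is $-(2\pi)^{-2}\iint C_2\,dp_1dp_2$, where Eq.~\eqref{crude} justifies the exchange of integrations. Equation~\eqref{regular} implies, for $t>0$ and $0\le\varepsilon\le1/4$,
\begin{equation}\label{ints}
\int\frac{N\,dp_2}{t+\lambda}\le C\sqrt{\frac Nt},\qquad
\int_{\lambda\le t}\frac{dp_2}{\lambda^\varepsilon}\le\frac{Ct^{1/2-\varepsilon}}{\sqrt N},\qquad
\int\frac{dp_2}{\sqrt{1+\lambda}}\le\frac{C\ln N}{\sqrt N}.
\end{equation}
We use Eq.~\eqref{main1} with $\varepsilon=1/4$ for $\lambda\ge N^{-c}$, and Eq.~\eqref{main2} with a much smaller $\varepsilon$ otherwise. This shows that $C_2$ may be replaced by $C_2^{\rm G}$ at a cost $o(\sqrt N)$.

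Since $|h_i|\le\gamma(p_i)\delta$, we have $|C_2^{\rm G}|\le CN/(1+\lambda)$. Thus $N^{-1/2}\int C_2^{\rm G}dp_2$ is bounded. For fixed $p_1$, its limit comes from the finitely many points $p_0$ with $\delta(p_1,p_0)=0$. Pairs of parameters at which the projective curve meets itself with different tangent lines are isolated, hence countable. For almost all $p_1$ we may therefore choose the phase so that $v(p_0)=v(p_1)$ and $u(p_0)/\gamma(p_0)=\pm u(p_1)/\gamma(p_1)$. This also shows that $\mathfrak n$ is well defined. As $p_2\to p_0$,
\[
\delta\sim\gamma(p_0)|p_2-p_0|,\qquad h_1h_2/\delta^2\to\mp\gamma(p_0)\gamma(p_1).
\]
With $\int_{\mathbb R}(1-e^{-\psi^2})\psi^{-2}d\psi=2\sqrt\pi$, dominated convergence gives
\[
N^{-1/2}\int C_2^{\rm G}\,dp_2\to-2\sqrt\pi\,\mathfrak n(p_1)\gamma(p_1).
\]
Integration over $p_1$ proves the variance formula in Theorem~\ref{thm:clt}.

\subsection{The Gaussian Limit}
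\label{sec:proofclt}

If $\sigma=0$, the limit follows from the variance, so we assume $\sigma>0$. We write $W=N\beta+W_A+W_Y$, where the two real random terms are the integrals of $A/(2\pi i)$ and $Y/(2\pi i)$. By Eqs.~\eqref{AA1} and \eqref{ints}, $\av{W_A^2}\prec\sqrt{N/m}$. It thus suffices to treat $W_Y=W_Y(R)$, where $R$ consists of the last $m$ rows.

\emph{Smoothing.} Let $\rho=\sqrt{1-\tau}$, and let $G',G''$ be independent standard Gaussian $m\times n$ matrices. Let $X'$ and $X''$ be the admissible matrices obtained from $X$ by replacing $R$ with $\rho R+\sqrt\tau G'$ and $\rho R+\sqrt\tau G''$. We define
\[
F(R)=\av{W_Y(\rho R+\sqrt\tau G')}_{G'}
\]
and claim that
\begin{equation}\label{smoothing}
\av{(W_Y-F)^2}=o(\sqrt N).
\end{equation}
The left hand side equals $\av{(W(X)-W(X'))(W(X)-W(X''))}$. It is therefore a combination, with coefficients $1,-2,1$, of integrated two-point functions for the pairs $(X,X)$, $(X,X')$ and $(X',X'')$.

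The arguments above apply to the two mixed pairs if we regard a row as an admissible vector $(x,g',g'')\in\C^{3n}$. The vector $U$ of stage $1$ is then replaced by $(U,0,0)$, $(\rho U,\sqrt\tau U,0)$ or $(\rho U,0,\sqrt\tau U)$, and likewise for $Z$. The single-point bounds of Lemma~\ref{lem:one} hold for each of the three matrices, and $\omega\ge\max(\delta^2,\tau)$ holds deterministically. In particular, Eq.~\eqref{crude} remains valid, and the region $\lambda<1/m$ contributes $O_\prec(\sqrt{N/m})$.

Outside this region we make $R$ Gaussian. For $(X,X)$ the cost is given by Eq.~\eqref{swap}. For the mixed pairs it is $O_\prec(m^{121})$, by Lemma~\ref{lem:pole}(ii) with $L=m^4$. Both costs integrate to $o(\sqrt N)$. For Gaussian $R$, the combination of two-point functions is $\av{\mathcal G(1)-2\mathcal G(\rho)+\mathcal G(\rho^2)}$. Lemma~\ref{lem:eval} and Eq.~\eqref{ints} now prove Eq.~\eqref{smoothing}.

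Given the first $N-m$ rows, and for Gaussian $R$, the function $F$ has mean zero and variance $\mathcal V=-(2\pi)^{-2}\iint\mathcal G(\rho^2)$. By Lemma~\ref{lem:eval} and Eq.~\eqref{crude}, $\mathcal V$ differs by $o(\sqrt N)$ in $L^1$ from the deterministic number $-(2\pi)^{-2}\iint_{\lambda\ge1/m}\mathcal G^0$. In the Ginibre case, the variance of $W$ equals this number up to $o(\sqrt N)$, for the same reasons and because $W_A$ is negligible. Hence, by Sec.~\ref{sec:var},
\begin{equation}\label{condvar}
\mathcal V/\sqrt N\to\sigma^2\quad\text{in probability}.
\end{equation}

\emph{Derivatives of $F$.} We now condition on the first $N-m$ rows and write $\lesssim$ for an inequality up to a factor $m^C$ with an absolute exponent $C$. By Lemma~\ref{lem:flow}, we may assume that, at stage $m$ and for all parameters,
\begin{equation}\label{good}
\Pi_{jj}\lesssim\frac1N,\qquad\hs Z\lesssim\sqrt N,\qquad\|M\|+\frac{\|B_i\|}{\sqrt N}\lesssim\frac1{\sqrt{1+\lambda}}.
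\end{equation}
We choose the frame by parallel transport, so that $dU/dp=Z$, and put $\Xi=RU(p)$. Since $G'Z$ is centered and independent of $G'U$,
\[
F=\frac1{2\pi}\operatorname{Im}\int dp\,\tr\Phi(\Xi)RZ,\qquad\Phi(\Xi)=\rho\av{(\rho\Xi+\sqrt\tau\,\Gamma)^{-1}}_\Gamma ,
\]
with an $m\times m$ Ginibre matrix $\Gamma$. Derivatives of $\Phi$ can be moved onto the Gaussian density. By Eq.~\eqref{inverse}, those of order at most three are $\lesssim1$, uniformly in $\Xi$.

We differentiate $F$ in a direction $S$ and integrate by parts in $p$. The boundary terms cancel, since $U(2\pi)=U(0)\mathcal H$ with $\mathcal H$ unitary and $\Phi(\Xi\mathcal H)=\mathcal H^{-1}\Phi(\Xi)$. With the real bilinear form $\Theta_\Xi(a,b)=(2\pi)^{-1}\operatorname{Im}\tr(\nabla\Phi[a]\,b-\nabla\Phi[b]\,a)$, we obtain
\begin{align}
\nabla F[S]&=\int dp\,\Theta_\Xi(SU,RZ),\label{grad}\\
\nabla^2F[S,S']&=\int dp\,\big(\nabla\Theta_\Xi[S'U](SU,RZ)+\Theta_\Xi(SU,S'Z)\big).\label{hess}
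\end{align}
Put $b(p)=\sqrt N+\hs{RZ(p)}$. For admissible $R$, all its $L^k$ norms are $\lesssim\sqrt N$. Equations~\eqref{good} and \eqref{ints} give
\begin{equation}\label{gradbound}
\|\nabla F\|^2\lesssim\iint\frac{b(p_1)b(p_2)}{\sqrt{1+\lambda}}\,dp_1dp_2,\qquad\big\|\,\|\nabla F\|\,\big\|_{L^k}\lesssim N^{1/4}.
\end{equation}

The Hessian is symmetric, so $\|\nabla^2F\|^4\le\tr(\nabla^2F)^4$. By Eq.~\eqref{hess}, it has the form $\int dp\,\mathcal U_p^T(\mathcal A_p\mathcal U_p+\mathcal B_p\mathcal Z_p)$. Here $\mathcal U_pS=SU(p)$ and $\mathcal Z_pS=SZ(p)$, while $\mathcal A_p$ and $\mathcal B_p$ act on $m\times m$ matrices, with $\|\mathcal A_p\|\lesssim b(p)$ and $\|\mathcal B_p\|\lesssim1$. The cyclic product contains only the combinations $\mathcal U_p\mathcal U_{p'}^T$ and $\mathcal Z_p\mathcal U_{p'}^T$, whose norms are those of the overlaps $M$ and $B_i$. With $p_5=p_1$, we find
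\begin{equation}\label{hessbound}
\av{\|\nabla^2F\|^4}_m\lesssim\av{\int\prod_{i=1}^4\frac{b(p_i)\,dp_i}{\sqrt{1+\lambda(p_i,p_{i+1})}}}_m\lesssim N^2N^{-3/2}=\sqrt N .
\end{equation}

\emph{Gaussian $R$.} We use the second order Poincar\'e inequality of Chatterjee \cite[Thm.~2.2]{Chat}. It states that a $C^2$ function $F$ of a standard Gaussian vector, with finite fourth moment and variance $\mathcal V>0$, is within total variation distance
\[
C\,\mathcal V^{-1}\av{\|\nabla F\|^4}^{1/4}\av{\|\nabla^2F\|^4}^{1/4}
\]
of the Gaussian with the same mean and variance. By Eqs.~\eqref{condvar}, \eqref{gradbound} and \eqref{hessbound}, this distance is $\lesssim N^{-1/8}$ with probability tending to one. It tends to zero if $\kappa$ is small enough. Thus $F/N^{1/4}$ has the asserted limit for Gaussian $R$.

\emph{Admissible $R$.} Fix $\vartheta\in\mathbb R$ and put $\Psi=\exp(i\vartheta F/N^{1/4})$. We interpolate by $R_t=\sqrt t\,R+\sqrt{1-t}\,G$ with Gaussian $G$. Let $j$ run over the $mn$ entries, and let $\mathfrak b$ be the sum of $N^{-1/2}\int\hs{R_tZ}\,dp$ and of one plus the largest modulus of an entry of $R$ or $G$. All $L^k$ norms of $\mathfrak b$ are $\lesssim1$. As the first two moments agree, Taylor expansion in each entry gives
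\begin{equation}\label{interp}
\Big|\frac d{dt}\av{\Psi(R_t)}_m\Big|\le\frac C{\sqrt{t(1-t)}}\av{\mathfrak b^3\sum_j\sup|\nabla_j^3\Psi|}_m .
\end{equation}
The supremum is over the matrices obtained by multiplying the $j$th entry of $R_t$ by a number in $[0,1]$.

Let $Z_j$ be the row of $Z$ that multiplies this entry, and put $e_j=N^{-1/2}(1+\int\|Z_j\|\,dp)$. Then $\sum_je_j^2\lesssim1$ and $\sum_je_j\lesssim\sqrt N$. On the matrices in the supremum, Eqs.~\eqref{good}--\eqref{hess} and one further differentiation give
\begin{gather*}
|\nabla_jF|\lesssim\mathfrak b,\qquad|\nabla_j^2F|\lesssim\mathfrak b\,e_j,\qquad|\nabla_j^3F|\lesssim\mathfrak b\,e_j/\sqrt N,\\
|\nabla_jF|\lesssim|\nabla_jF(R_t)|+\mathfrak b^2e_j .
\end{gather*}
The chain rule and the Cauchy--Schwarz inequality then yield
\[
\sum_j\sup|\nabla_j^3\Psi|\lesssim\mathfrak b^5\Big(N^{-1/4}+N^{-1/2}\|\nabla F(R_t)\|+N^{-3/4}\|\nabla F(R_t)\|^2\Big).
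\]
The matrix $R_t$ is admissible. By Eq.~\eqref{gradbound}, the average in Eq.~\eqref{interp} is therefore $\lesssim N^{-1/4}$. Hence the characteristic function of $F/N^{1/4}$ has the same limit for admissible and for Gaussian $R$. Together with Eq.~\eqref{smoothing} and the bound on $W_A$, this completes the proof of Theorem~\ref{thm:clt}.\qed

\section{Conclusions}
\label{sec:concl}

The unfolded two-point function found in Ref.~\cite{BHWGG} is universal for chiral unitary fields with independent entries, on all scales $\alpha>0$. It depends neither on the number of matrices nor on the law of the entries, and the parametric dependence only sets the unit of length. The winding number is asymptotically Gaussian. To leading order, its mean is given by the Berry phase of the coefficient curve and its variance by the Fubini--Study length, with repeated passages counted according to their orientation.

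Several questions are not settled here. For general entries, we have not treated the correlation functions of order three and higher. Our limit theorem concerns the distribution function of $W$ and not the individual probabilities $P(W)$. We also rely on bounded densities, which excludes discrete disorder. The row decomposition has analogues in the classes BDI and CII, but the Gaussian calculation of Sec.~\ref{sec:exact} would have to be redone there.

\end{document}
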